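\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}

\title[The spt-function modulo powers of 3]{The distribution of the Andrews spt-function modulo powers of 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
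We prove that the Andrews smallest parts function $\spt(n)$ lies in each residue class modulo each power of 3 for a positive proportion of $n$. This is the analogue for $\spt(n)$ of Newman's conjecture for these moduli, with positive density in place of infinitude. The same holds in every arithmetic progression on which $\spt(n)$ does not vanish identically modulo 3, and we determine all progressions on which it does. The proofs rest on a closed formula for $\spt(n)$ modulo 3, obtained by evaluating a trace of singular moduli 3-adically. The formula shows that the divisibility of $\spt(n)$ by 3 is governed by cubic fields in which 2 splits completely, and these can be counted by the method of Davenport and Heilbronn.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

For $n\geq 1$, let $\spt(n)$ count the occurrences of the smallest part in all partitions of $n$. Thus $\spt(5)=14$, as one sees by counting the underlined parts in
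\[
\underline{5},\quad 4+\underline{1},\quad 3+\underline{2},\quad 3+\underline{1}+\underline{1},\quad 2+2+\underline{1},\quad
2+\underline{1}+\underline{1}+\underline{1},\quad \underline{1}+\underline{1}+\underline{1}+\underline{1}+\underline{1}.
\]
Andrews \cite{An} introduced this function and found congruences for it modulo 5, 7 and 13 which resemble those of Ramanujan for the partition function $p(n)$. Many further congruences are now known \cite{FO,On2,ABL,Ga}. Each of them produces a set of positive density on which $\spt(n)$ is \emph{divisible} by some modulus. Our main result treats all residue classes when the modulus is a power of 3.

\begin{theorem}\label{main}
For all integers $k\geq 1$ and $r$, we have
\[
\liminf_{X\to\infty}\frac{1}{X}\,\#\{n\leq X:\ \spt(n)\equiv r \!\!\pmod{3^k}\}>0 .
\]
Moreover, the integers $n$ with $3\nmid\spt(n)$ have lower density at least $0.48$.
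\end{theorem}

The motivation comes from two old problems about $p(n)$. Newman \cite{Ne} conjectured that $p(n)$ meets every residue class modulo every integer $M$ infinitely often, and Parkin and Shanks \cite{PS} conjectured that each parity occurs with density $1/2$. For $(M,6)=1$, the zero class has positive lower density by work of Ono \cite{On1} and Ahlgren \cite{Ah}. For the other classes, Ahlgren and Boylan \cite{AB} (prime powers) and Choi \cite{Ch} (all such $M$) found $\gg\sqrt{X}/\log X$ solutions $n\leq X$. For $M=2$, Wang \cite{Wa} recently found $\gg X^{3/4}/(\log X\log\log X)$ solutions in each class. To our knowledge, positive density had not been established for a nonzero residue class to any modulus, either for $p(n)$ or for $\spt(n)$.

Throughout the paper we write
\begin{equation}\label{dm}
1-24n=dm^2,\qquad d<0 \text{ squarefree},\quad m\geq 1.
\end{equation}
Then $(m,6)=1$ and $d\equiv 1\pmod{24}$. The earlier work closest to ours is due to Folsom and Ono \cite{FO}, who proved that the generating function of $\spt(n)$ is a Hecke eigenform modulo 3. Garvan \cite{Ga} raised the modulus to 72. These results relate values of $\spt(n)$ with the same $d$. They leave open the values with $m=1$, and a single $d$ accounts for only $O(\sqrt X)$ integers $n\leq X$.

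We will determine the remaining values modulo 3. Let $p\geq5$ be prime and $v=\ord_p(24n-1)$. We call $p$ \emph{exceptional for $n$} if either
\begin{itemize}
\item $p\equiv 2\pmod 3$ and $v\equiv 3\pmod 4$, or
\item $p\equiv 1\pmod 3$, $v\equiv 2\pmod 3$ and $\leg{d}{p}\neq 1$.
\end{itemize}
The first assertion of Theorem \ref{main} is the case $A=1$ of the following result.

\begin{theorem}\label{progression}
Let $A\geq1$ and $B$ be integers, and let $\mathcal{A}$ be the set of positive integers $n\equiv B\pmod A$. The following are equivalent.
\begin{enumerate}
\item There is an $n\in\mathcal A$ with $3\nmid \spt(n)$.
\item No prime is exceptional for all $n\in\mathcal A$.
\item For all $k\geq1$ and $r$, the set of $n\in\mathcal A$ with $\spt(n)\equiv r\pmod{3^k}$ has positive lower density.
\end{enumerate}
\end{theorem}

\textbf{Remark}. Theorem \ref{progression} classifies the congruences $\spt(An+B)\equiv0\pmod 3$. Each one is caused by a single prime, as in
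\[
\spt(343n+47)\equiv\spt(625n+99)\equiv 0\pmod 3,
\]
and so follows from the Hecke relations of \cite{FO}. The congruences $\spt(pn+B)\equiv 0\pmod p$ with $p$ prime were classified by Rolen \cite{Ro}.

\vspace{0.1in}

\textbf{Remark}. Let $N_2(n)$ be the sum of the squares of the Dyson ranks of the partitions of $n$. Andrews \cite{An} showed that $N_2(n)=2np(n)-2\,\spt(n)$. Taking $A=3^k$ and $B=0$, we find that $N_2(n)$ also lies in each class modulo $3^k$ for a positive proportion of $n$.

\vspace{0.1in}

\textbf{Remark}. The first assertion of Theorem \ref{main} is false for even moduli, because $\spt(n)$ is odd only on a set of density zero \cite{FO,AGL}. Our method does not give positive density for nonzero classes modulo primes $p\geq 5$, and it does not show that the natural densities exist.

\vspace{0.1in}

The source of the positive proportion is the following criterion.

\begin{theorem}\label{cubic}
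Let $n\geq1$. Then $3\mid\spt(n)$ if and only if some prime is exceptional for $n$, or there is a cubic field of discriminant $d$ or $81d$ in which $2$ splits completely.
\end{theorem}

For example, Dedekind's non-monogenic cubic field, generated by a root of $X^3-X^2-2X-8$, has discriminant $-503=1-24\cdot21$, and 2 splits completely in it. Accordingly, $\spt(21)=3087$ is a multiple of 3.

We next explain how cubic fields enter. Let $q=e^{2\pi iz}$, let $\mu$ be the M\"obius function, and put
\[
F(z):=\prod_{\ell\mid 6}\eta(\ell z)^2,\qquad
f(z):=\frac{1}{24F(z)}\sum_{\ell\mid6}\mu(\ell)\ell^2E_4(\ell z),\qquad
g(z):=\frac{1}{2F(z)}\sum_{\ell\mid6}\mu(\ell)\ell E_2(\ell z).
\]
Let $\partial_\kappa:=\frac{1}{2\pi i}\frac{\partial}{\partial z}-\frac{\kappa}{4\pi\,\mathrm{Im}(z)}$ and $P:=-\partial_{-2}\,g$. Bruinier and Ono \cite{BO} expressed $(24n-1)p(n)$ as a trace of CM values of $P$. Ahlgren and Andersen \cite{AA} found the companion formula for smallest parts.

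\begin{thm}[Ahlgren--Andersen]
For every $n\geq 1$,
\begin{equation}\label{AAformula}
\spt(n)=\frac1{12}\sum_{[Q]}\big(f(\tau_Q)-P(\tau_Q)\big).
\end{equation}
Here $Q=[a_Q,b_Q,c_Q]$ runs, modulo $\Gamma_0(6)$, over the positive definite integral binary quadratic forms of discriminant $1-24n$ with $6\mid a_Q$ and $b_Q\equiv1\pmod{12}$, primitive or not, and $\tau_Q$ is the zero of $Q(z,1)$ in the upper half-plane $\mathbb H$.
\end{thm}

Locus Dawsey and Masri \cite{LM} estimated the terms of \eqref{AAformula} in the complex absolute value, and so obtained effective bounds for the size of $\spt(n)$. We estimate the same terms in a 3-adic absolute value. Since 3 splits in $\Q(\sqrt d)$, every $\tau_Q$ has ordinary reduction, and congruences between $q$-expansions pass to congruences between values. Modulo 3, the summand turns out to be a multiple of the logarithm of a modular unit. The sum then telescopes along the orbits of a prime above 2, with the following outcome.

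\begin{theorem}\label{formula}
Let $n\geq 1$, and let $H$ be the Hurwitz--Kronecker class number of discriminant $1-24n$. There are odd integers $x,y$, unique up to a common sign, such that
\[
x^2-dy^2=2^{H+2},\qquad xy\equiv-1\pmod 4 .
\]
They satisfy $3\mid xy$ and
\[
\spt(n)\equiv\leg{12}{m}\frac{xy}{3}\pmod 3 .
\]
\end{theorem}

The first cases, all of which have $m=1$, are as follows.
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$n$&1&2&3&4&5&6&7&8\\ \hline
$-d$&23&47&71&95&119&143&167&191\\ \hline
$H$&3&5&7&8&10&10&11&13\\ \hline
$(x,y)$&$(3,1)$&$(9,-1)$&$(21,-1)$&$(13,3)$&$(55,-3)$&$(53,3)$&$(3,-7)$&$(153,7)$\\ \hline
$xy/3$&1&$-3$&$-7$&13&$-55$&53&$-7$&357\\ \hline
$\spt(n)$&1&3&5&10&14&26&35&57\\ \hline
\end{tabular}
\end{center}
\vspace{0.1in}

Class field theory turns Theorem \ref{formula} into Theorem \ref{cubic}, and the method of Davenport and Heilbronn \cite{DH} shows that the cubic fields in question exist for at most half of all $d$. One auxiliary Hecke operator then carries a value prime to 3 to any prescribed class modulo $3^k$.

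Several ideas are borrowed. James \cite{Ja} used the Davenport--Heilbronn theorem to obtain nonvanishing modulo 3 for certain forms of weight $3/2$. Kriz and Li \cite{KL} combined it with Eisenstein congruences at Heegner points. Bringmann, Lovejoy and Osburn \cite{BLO} related a statistic on overpartitions to class numbers modulo 3. (As the table shows, the class number alone does not control $\spt(n)$.) Our $q$-expansion principle is a case of the theory of Katz \cite{Ka}, for which we include a direct proof. The Hecke multiplier $2j+1$ in Proposition \ref{hecke} is familiar from work on Newman's conjecture; see \cite{AB,Ch}.

\vspace{0.1in}

\textbf{Organization}. Section \ref{s2} rewrites \eqref{AAformula} as a sum over lattices. Theorem \ref{formula} is proved in Section \ref{s3} and Theorem \ref{cubic} in Section \ref{s4}. Section \ref{s5} contains the count of cubic fields and the proof of Theorem \ref{progression}. Theorem \ref{main} is deduced in Section \ref{s6}.

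\section{Lattices and Heegner points}\label{s2}

Fix a negative squarefree integer $d\equiv1\pmod{24}$, and let $K=\Q(\sqrt d)$ with $\sqrt d\in\mathbb H$. Write $\OO_c$ for the order of conductor $c$ in $K$. Its only units are $\pm1$, and its class number is
\begin{equation}\label{classnumber}
h(dc^2)=h(d)\,c\prod_{p\mid c}\left(1-\leg dp\frac1p\right)
\end{equation}
by \cite[Theorem 7.24]{Co}. The Hurwitz--Kronecker class number is $H(dm^2)=\sum_{c\mid m}h(dc^2)$. The primes 2 and 3 split in $K$, and we single out the prime ideals
\[
\pp:=\left(2,\frac{-1+\sqrt d}{2}\right),\qquad \qq:=\left(3,\frac{-1+\sqrt d}{2}\right).
\]

For $(c,6)=1$, let $\LL_c\cong\Pic(\OO_c)$ be the set of lattices $L\subset K$ with multiplier ring $\OO_c$, up to homothety. Let $\LL$ be the union of these sets. If $\mathfrak b=\pp^i\qq^j$ with $i,j\geq0$ and $L\in\LL_c$, we abbreviate $(\mathfrak b\cap\OO_c)^{-1}L$ to $\mathfrak b^{-1}L$. The quotient $\mathfrak b^{-1}L/L$ is cyclic of order $2^i3^j$, and $L\mapsto\mathfrak b^{-1}L$ permutes $\LL_c$.

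We say that $\tau\in\mathbb H$ \emph{represents} $L$ if some homothety takes the pair $L\subset(\pp\qq)^{-1}L$ to the pair $\Z\tau+\Z\subset\Z\tau+\frac16\Z$. Such $\tau$ form one $\Gamma_0(6)$-orbit. For a $\Gamma_0(6)$-invariant function $\Phi$ we may therefore put $\Phi(L):=\Phi(\tau)$. We can choose $\tau$ so that the homothety also takes $(\pp\qq^2)^{-1}L$ to $\Z\tau+\frac1{18}\Z$. With this choice,
\begin{equation}\label{threetau}
\tau\text{ represents }L\quad\text{and}\quad 3\tau\text{ represents }\qq^{-1}L .
\end{equation}

Let $E_2^*(z):=E_2(z)-3/(\pi\,\mathrm{Im}(z))$, and define
\[
W(z):=\frac{E_2^*(2z)E_2^*(3z)-E_2^*(z)E_2^*(6z)}{24F(z)} .
\]

\begin{lemma}\label{trace}
With the notation \eqref{dm}, we have
\[
\spt(n)=\leg{12}{m}\sum_{c\mid m}\sum_{L\in\LL_c}W(L).
\]
\end{lemma}

\begin{proof}
Put $\varepsilon_\ell:=\ell E_2^*(\ell z)$. Ramanujan's differential equations give
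\[
12\,\partial_2\varepsilon_\ell=\varepsilon_\ell^2-\ell^2E_4(\ell z),\qquad 12\,\partial_4F=F\sum_{\ell\mid 6}\varepsilon_\ell .
\]
Since $2Fg=\sum_{\ell\mid6}\mu(\ell)\varepsilon_\ell$, the terms with $E_4$ cancel in $f-P=f+\partial_{-2}\,g$. What remains is
\[
24F\,(f-P)=\sum_{\ell\mid6}\mu(\ell)\varepsilon_\ell^2-\Big(\sum_{\ell\mid6}\mu(\ell)\varepsilon_\ell\Big)\Big(\sum_{\ell\mid6}\varepsilon_\ell\Big)
=2(\varepsilon_2\varepsilon_3-\varepsilon_1\varepsilon_6).
\]
Hence $f-P=12W$.

The Atkin--Lehner involutions $w_2$ and $w_3$ fix the newform $F=q-2q^2-3q^3+\cdots$. They permute the indices of the $\varepsilon_\ell$ by $(1\,2)(3\,6)$ and $(1\,3)(2\,6)$, respectively, so both change the sign of $W$. On quadratic forms, $w_2$ negates $b_Q$ modulo 4 and fixes it modulo 3, while $w_3$ does the opposite \cite[Section I.1]{GKZ}. Replacing the condition $b_Q\equiv1\pmod{12}$ in \eqref{AAformula} by $b_Q\equiv m\pmod{12}$ therefore multiplies the sum by $\leg{12}{m}$.

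Each form in the new sum is $m/c$ times a primitive form $Q$ of discriminant $dc^2$, where $c\mid m$, $6\mid a_Q$ and $b_Q\equiv c\pmod{12}$. By the Proposition in \cite[Section I.1]{GKZ}, the map $Q\mapsto L=\Z\tau_Q+\Z$ is a bijection from the $\Gamma_0(6)$-classes of these primitive forms to $\LL_c$. The ideal $\pp\qq\cap\OO_c$ is generated by $6$ and $a_Q\tau_Q=(-b_Q+c\sqrt d)/2$. Both generators multiply $\Z\tau_Q+\frac16\Z$ into $L$. Comparing indices gives $(\pp\qq)^{-1}L=\Z\tau_Q+\frac16\Z$, so $\tau_Q$ represents $L$.
\end{proof}

The differences $\varepsilon_\ell-\varepsilon_1$ are holomorphic modular forms of weight 2 on $\Gamma_0(6)$. We record for later use that
\begin{equation}\label{Wsplit}
W=\frac{(\varepsilon_2-\varepsilon_1)(\varepsilon_3-\varepsilon_1)}{144F}-\frac{gE_2^*}{72}.
\end{equation}

\section{Proof of Theorem \ref{formula}}\label{s3}

Choose a field isomorphism $\C\cong\C_3$ under which $\sqrt d\equiv1\pmod 3$. It induces the place $\qq$ on $K$. For complex numbers, congruences and the word ``unit'' will refer to the valuation ring of $\C_3$.

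We begin with some classical identities of level 6. Let
\begin{align*}
t&:=\frac{\eta(z)^3\eta(6z)^9}{\eta(2z)^3\eta(3z)^9}=q-3q^2+3q^3+5q^4+\cdots,\\
G&:=\frac{\eta(2z)^2\eta(3z)^{12}}{\eta(z)^4\eta(6z)^6}=1+4q+12q^2+20q^3+\cdots .
\end{align*}
By the usual formula for the orders of an eta-quotient, $t$ is a Hauptmodul for $\Gamma_0(6)$ with its pole at the cusp $1/3$. The only zero of $G\in M_2(\Gamma_0(6))$ is a double zero at the same cusp. Thus $M_{2j}(\Gamma_0(6))$ consists of the forms $G^jC(t)$ with $C$ a polynomial of degree at most $2j$. Comparing three coefficients gives
\begin{align}
3E_2(3z)-E_2(z)&=2(1+4t)^2G,\label{e1}\\
2E_2(2z)-E_2(z)&=(1+20t-8t^2)G,\label{e2}\\
2E_2(6z)-E_2(3z)&=(1-4t-8t^2)G.\label{e3}
\end{align}
We also have
\begin{equation}\label{etas}
1+t=\frac{\eta(2z)^5\eta(6z)}{\eta(z)\eta(3z)^5},\qquad 1-8t=\frac{\eta(z)^8\eta(6z)^4}{\eta(2z)^4\eta(3z)^8},
\end{equation}
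because each quotient has only a simple pole at $1/3$, and so is linear in $t$. Put
\[
s(z):=\frac{\Delta(2z)}{\Delta(z)},\qquad u(T):=\frac{1+T}{1-8T}=1+\frac{9T}{1-8T},
\]
where $\Delta=\eta^{24}$. Multiplying eta-quotients, we obtain
\begin{equation}\label{sF}
F=t(1+t)(1-8t)G^2,\qquad s(z)=t\,u(t)^3,\qquad s(3z)=t^3u(t).
\end{equation}

\begin{lemma}\label{units}
For every $L\in\LL$, the numbers $t(L)$ and $1+t(L)$ are units.
\end{lemma}

\begin{proof}
Let $\tau$ represent $L$, and let $\mathfrak b\in\{\pp,\qq,\pp\qq\}$ have norm $\ell$. Viewing $\Delta$ as a function of lattices, we have
\begin{equation}\label{deltaquot}
\frac{\Delta(\ell\tau)}{\Delta(\tau)}=\ell^{-12}\,\frac{\Delta(\mathfrak b^{-1}L)}{\Delta(L)}.
\end{equation}
When $\mathfrak b$ is a split prime not dividing the conductor, $\Delta(\mathfrak b^{-1}L)/\Delta(L)$ is an algebraic integer generating $\mathfrak b^{12}$ \cite[Chapter 12, Section 2]{La}. The same follows for $\mathfrak b=\pp\qq$. So \eqref{deltaquot} generates $\overline{\mathfrak b}^{\,-12}$, which is prime to $\qq$. The 24th powers of $t(\tau)$ and $1+t(\tau)$ are products of integral powers of these three quotients.
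\end{proof}

Let $\mathcal M$ be the space of functions $\Phi=\Phi_0+\Phi_1E_2^*$, where $\Phi_0$ and $\Phi_1$ are weakly holomorphic modular forms on $\Gamma_0(6)$ of weights $0$ and $-2$ with rational coefficients. We write $\Phi(q)$ for the Laurent series of $\Phi_0+\Phi_1E_2$. By \eqref{Wsplit}, we have $W\in\mathcal M$.

\begin{proposition}\label{principle}
Let $\Phi\in\mathcal M$ and $k\geq0$. If the coefficients of $\Phi(q)$ lie in $3^k\Z_3$, then $\Phi(L)\equiv0\pmod{3^k}$ for every $L\in\LL$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the 3-adic completion of $\Z[t,t^{-1},(1+t)^{-1}]$. Each $\lambda\in\Lambda$ has an expansion $\lambda(q)$ in the 3-adic completion of $\Z((q))$. The expansion map is injective modulo 3, since $t(q)$ is nonconstant modulo 3. Hence $\lambda(q)\equiv0\pmod{3^k}$ implies $\lambda\in3^k\Lambda$. By Lemma \ref{units}, substituting $t(L)$ for $t$ gives a value $\lambda(L)$ in the valuation ring of $\C_3$. It therefore suffices to find an element of $\Lambda[1/3]$ with the same expansion as $\Phi$ and the same values on $\LL$.

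Put $\xi:=E_2^*/G$. The values of $t$ at the cusps are $0,\infty,-1,1/8$, so
\[
\mathcal M=R+R\,\xi,\qquad R:=\Q\big[t,t^{-1},(1+t)^{-1},(1-8t)^{-1}\big].
\]
Since $1-8t\equiv1+t\pmod 3$, we have $R\subset\Lambda[1/3]$. Only $\xi$ remains to be treated.

We first lift $z\mapsto3z$ to $\Lambda$. By \eqref{sF}, the function $t(3z)$ is a solution $T$ of
\begin{equation}\label{frob}
T=t^3u(t)u(T)^{-3}.
\end{equation}
The right side defines a contraction of $t^3+3\Lambda$, so \eqref{frob} has a unique solution $T$ there. Both $T$ and $1+T$ are units of $\Lambda$, and $t\mapsto T$ extends to a continuous ring endomorphism $\varphi$ of $\Lambda$.

The same contraction argument gives uniqueness for expansions and for values. The series $t(q^3)$ solves \eqref{frob} and is congruent to $t(q)^3$ modulo 3. By \eqref{threetau}, the number $t(\qq^{-1}L)$ solves \eqref{frob} with $t=t(L)$. It is congruent to $t(L)^3$ modulo 3, because both values of $u$ are $1$ modulo 9 by Lemma \ref{units}. Consequently,
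\begin{equation}\label{phi}
(\varphi\lambda)(q)=\lambda(q^3),\qquad(\varphi\lambda)(L)=\lambda(\qq^{-1}L)\qquad(\lambda\in\Lambda).
\end{equation}

Now \eqref{e1} is unchanged if $E_2$ is replaced by $E_2^*$. Computing $G(3z)/G(z)$ from \eqref{e2} and \eqref{e3}, we get
\[
\xi(z)=-2(1+4t)^2+3\,\frac{1-4t-8t^2}{1+20t(3z)-8t(3z)^2}\,\xi(3z).
\]
Let $\beta:=(1-4t-8t^2)/(1+20T-8T^2)$. The denominator is $(1+T)^2$ modulo 3, so $\beta\in\Lambda$. By contraction once more, there is a $\lambda\in\Lambda$ with $\lambda=-2(1+4t)^2+3\beta\,\varphi\lambda$. Using \eqref{threetau} and \eqref{phi}, we find that
\begin{align*}
\xi(q)-\lambda(q)&=3\beta(q)\big(\xi(q^3)-\lambda(q^3)\big),\\
\xi(L)-\lambda(L)&=3\beta(L)\big(\xi(\qq^{-1}L)-\lambda(\qq^{-1}L)\big).
\end{align*}
The first equation forces $\xi(q)=\lambda(q)$, as both series have 3-integral coefficients. The second forces $\xi(L)=\lambda(L)$, as we see by taking $L$ in the finite set $\LL_c$ with $|\xi(L)-\lambda(L)|_3$ maximal.
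\end{proof}

\begin{lemma}\label{Wmod3}
For every $L\in\LL$, the number $W(L)$ is $3$-integral, and
\[
2^{12}\,\frac{s(L)^3}{s(\qq^{-1}L)}\equiv1-9W(L)\pmod{27}.
\]
\end{lemma}

\begin{proof}
From the definition,
\[
W(q)=\frac{E_2(2z)E_2(3z)-E_2(z)E_2(6z)}{24F}=1+4q+14q^2+40q^3+\cdots\in\Z[[q]].
\]
Since $\sigma_1(j)\equiv\sigma_3(j)\pmod3$ for all $j$, we have
\[
F\,W(q)\equiv\sum_{\ell\mid6}\mu(\ell)\sum_{j\geq1}\sigma_1(j)q^{\ell j}\equiv\frac1{240}\sum_{\ell\mid6}\mu(\ell)E_4(\ell z)\pmod 3 .
\]
The form on the right equals $G^2C(t)$ for some $C\in\Z[t]$ of degree at most 4. Modulo 3 we have $t\equiv q+O(q^4)$, so \eqref{sF} gives
\[
C(t)\equiv t(1+t)^2\big(1+t+2t^2+t^3+O(t^4)\big)\equiv t-t^3+O(t^5).
\]
Thus $C(t)\equiv t-t^3$, and $W(q)\equiv(1-t)/(1+t)\pmod 3$. By Proposition \ref{principle}, the same congruence holds for the values at $L$. In particular, $W(L)$ is 3-integral. On the other hand, \eqref{threetau} and \eqref{sF} show that, with $t=t(L)$,
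\[
2^{12}\frac{s(L)^3}{s(\qq^{-1}L)}=2^{12}u(t)^8\equiv(1-9)\left(1-\frac{9t}{1+t}\right)\equiv1-9\,\frac{1-t}{1+t}\pmod{27}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Let $c\mid m$, and consider an orbit of $L\mapsto\pp^{-1}L$ on $\LL_c$. If its length is $o$, then $(\pp\cap\OO_c)^o=\alpha\OO_c$ for a generator $\alpha$ of $\pp^o$. By \eqref{deltaquot}, the product of $s$ over the orbit telescopes to
\[
2^{-12o}\,\frac{\Delta(\alpha^{-1}L)}{\Delta(L)}=2^{-12o}\alpha^{12}.
\]
The lengths of all orbits, for all $c\mid m$, add up to $H$. Hence the product $\varpi$ of the corresponding $\alpha$ generates $\pp^H$, and
\[
\prod_{c\mid m}\prod_{L\in\LL_c}s(L)=2^{-12H}\varpi^{12}.
\]
Now multiply the $H$ congruences of Lemma \ref{Wmod3}. As $L\mapsto\qq^{-1}L$ permutes each $\LL_c$ and $\varpi\overline\varpi=2^H$, the product of the left sides is $2^{-12H}\varpi^{24}=(\varpi/\overline\varpi)^{12}$. Lemma \ref{trace} then yields
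\begin{equation}\label{key}
\left(\varpi/\overline\varpi\right)^{12}\equiv1-9\leg{12}{m}\spt(n)\pmod{27}.
\end{equation}

An integer $(x+y\sqrt d)/2$ of $K$ lies in $\pp$ exactly when $4\mid x+y$, and in $\overline\pp$ exactly when $4\mid x-y$. So the conditions on $x,y$ in the theorem say that it has norm $2^H$ and lies in $\pp$ but not in $\overline\pp$. This means that it equals $\pm\varpi$, which proves existence and uniqueness.

Since $x^2-y^2\equiv\pm1\pmod3$, exactly one of $x,y$ is divisible by 3. Let $\nu=y\sqrt d/x$ if $3\mid y$, and $\nu=x/(y\sqrt d)$ if $3\mid x$. In either case $\nu\equiv xy\pmod 9$ and $\varpi/\overline\varpi=\pm(1+\nu)/(1-\nu)$. Therefore
\[
\left(\varpi/\overline\varpi\right)^{12}\equiv1+24\nu\equiv1-9\cdot\frac{xy}3\pmod{27},
\]
and comparison with \eqref{key} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{cubic}}\label{s4}

Call $d$ \emph{good} if there is no cubic field of discriminant $d$ or $81d$ in which 2 splits completely. We treat the two alternatives of the theorem in turn.

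\begin{lemma}\label{euler}
The integer $e:=H(dm^2)/h(d)$ is divisible by $3$ if and only if some prime is exceptional for $n$.
\end{lemma}

\begin{proof}
By \eqref{classnumber}, we have $e=\prod_{p^j\| m}e_p$, where
\[
e_p=1+(p-\chi)(1+p+\cdots+p^{j-1}),\qquad\chi=\leg dp .
\]
The exponent $v=\ord_p(24n-1)$ is $2j+1$ if $\chi=0$, and $2j$ otherwise. If $p\equiv1\pmod3$, then $e_p\equiv1+(1-\chi)j\pmod 3$. This vanishes exactly when $\chi\neq1$ and $v\equiv2\pmod3$. If $p\equiv2\pmod 3$, then $e_p\equiv1$ for even $j$ and $e_p\equiv-\chi$ for odd $j$. This vanishes exactly when $v\equiv3\pmod4$. A prime not dividing $m$ has $v\leq1$ and is not exceptional.
\end{proof}

The group $\Z_3^\times/\pm(1+9\Z_3)$ has order 3. For $\alpha\in K^\times$ prime to 3, let $\psi(\alpha)$ be the class of $\alpha/\overline\alpha$ in this group.

\begin{lemma}\label{cft}
Let $\varpi_0$ generate $\pp^{h(d)}$. Then $d$ is good if and only if $\psi(\varpi_0)\neq1$.
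\end{lemma}

\begin{proof}
By class field theory \cite{Ha}, the isomorphism classes of cubic fields of discriminant $dc^2$ with $c\mid9$ correspond to the subgroups of index 3 in $\Pic(\OO_9)$. The Galois closure of the field is the class field of the subgroup. Hence 2 splits completely exactly when the subgroup contains the class $[\pp]$. The case $c=3$ does not occur, since the kernel of $\Pic(\OO_3)\to\Pic(\OO_1)$ has order 2. So $d$ is good if and only if $\Pic(\OO_9)/\langle[\pp]\rangle$ has order prime to 3.

Because 3 splits in $K$, there is an exact sequence \cite[Section 7]{Co}
\[
1\longrightarrow(\Z/9\Z)^\times\longrightarrow\Pic(\OO_9)\longrightarrow\Pic(\OO_1)\longrightarrow1,
\]
in which a principal ideal $(\alpha)$ prime to 3 comes from $\alpha/\overline\alpha$ modulo $\qq^2$. Let $o$ be the order of $\pp$ in $\Pic(\OO_1)$, and write $\pp^o=(\alpha)$. Then
\[
\big|\Pic(\OO_9)/\langle[\pp]\rangle\big|=\frac{h(d)}{o}\cdot\big|(\Z/9\Z)^\times/\langle\alpha/\overline\alpha\rangle\big| .
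\]
This is prime to 3 exactly when $3\nmid h(d)/o$ and $\psi(\alpha)\ne1$. That is the condition for $\psi(\varpi_0)=\psi(\alpha)^{h(d)/o}$ to be nontrivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
For $\gamma\in\Z_3^\times$, we have $\gamma^{12}\equiv1\pmod{27}$ if and only if $\gamma\equiv\pm1\pmod9$. Thus \eqref{key} shows that $3\mid\spt(n)$ if and only if $\psi(\varpi)=1$. Since $\varpi=\pm\varpi_0^{\,e}$, this happens exactly when $3\mid e$ or $\psi(\varpi_0)=1$. Now apply Lemmas \ref{euler} and \ref{cft}.
\end{proof}

\section{Proof of Theorem \ref{progression}}\label{s5}

\subsection{Good discriminants}

We use three facts about binary cubic forms, for which we refer to \cite{DH} and \cite[Sections 2, 5 and 8]{BST}. Let $\mu_p$ denote the Haar probability measure on $\Z_p$, or on the space of binary cubic forms over $\Z_p$.
\begin{enumerate}
\item[(a)] Over $\Z$ and over $\Z_p$, isomorphism classes of cubic rings correspond to $GL_2$-orbits of binary cubic forms. The correspondence preserves discriminants, and orders in cubic fields correspond to irreducible forms. An element $\gamma\in GL_2$ multiplies the discriminant by $\det(\gamma)^2$.
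\item[(b)] The orbit attached to a cubic ring $R$ over $\Z_p$ with $\disc(R)\ne0$ has measure
\[
(1-p^{-1})(1-p^{-2})\,|\disc(R)|_p/|\Aut(R)|.
\]
\item[(c)] For finitely many $p$, let $S_p$ be a compact open $GL_2(\Z)$-invariant set of forms over $\Z_p$. The number of classes of irreducible integral forms which lie in every $S_p$ and have discriminant in $(-X,0)$ is
\[
\frac{\pi^2}{24}\prod_p\mu_p(S_p)\cdot X+o(X).
\]
\end{enumerate}
Densities of sets of negative integers will be measured by absolute value.

\begin{proposition}\label{count}
Let $24\mid N$ and $a\equiv1\pmod{24}$, with $(a,N)$ squarefree. The negative squarefree integers $d\equiv a\pmod N$ have a density $\delta>0$, and the good ones among them have lower density at least $\delta/2$.
\end{proposition}

\begin{proof}
Let $\Omega_p$ be the set of elements of $a+N\Z_p$ not divisible by $p^2$. Each $\Omega_p$ is nonempty, compact and open, and the squarefree sieve gives $\delta=\prod_p\mu_p(\Omega_p)>0$.

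Fix $c\in\{1,9\}$. Let $S_p$ be the set of forms over $\Z_p$ whose discriminant lies in $c^2\Omega_p$ and whose ring is maximal. For $p=2$, we also require the ring to be $\Z_2^3$. These sets are compact, open and $GL_2(\Z)$-invariant.

Let $i_p$ be the index of the squares in $\Z_p^\times$. By (a), the discriminant is uniformly distributed over $\disc(R)(\Z_p^\times)^2$ on the orbit attached to $R$. This coset has measure $(1-p^{-1})|\disc(R)|_p/i_p$. By (b), the orbit therefore contributes the constant density $(1-p^{-2})\,i_p/|\Aut(R)|$ on the coset. We now sum $i_p/|\Aut(R)|$ over the permitted rings whose coset contains a given element of $c^2\Omega_p$, and call the result $\kappa_p$.
\begin{itemize}
\item If $p=2$, the only ring is $\Z_2^3$, and $\kappa_2=4/6$.
\item If $p$ is odd and $p\nmid c$, the element has valuation at most 1. If it is a square, the rings are $\Z_p^3$ and the unramified cubic extension of $\Z_p$, giving $\kappa_p=2(\frac16+\frac13)=1$. Otherwise the only ring is the product of $\Z_p$ with the integers of a quadratic field, and again $\kappa_p=1$.
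\item If $p=3$ and $c=9$, the element is a square of valuation 4. The rings are the integers of the three ramified cyclic cubic extensions of $\Q_3$, and $\kappa_3=3\cdot\frac23=2$.
\end{itemize}
Thus $\mu_p(S_p)=(1-p^{-2})\,\kappa_p\,|c^2|_p\,\mu_p(\Omega_p)$ for all $p$.

Consider the cubic fields of discriminant $c^2d$ in which 2 splits completely, with $d$ as in the proposition and $|d|<X$. They give distinct classes of irreducible forms lying in every $S_p$. Apply (c) with $c^2X$ in place of $X$ and with the primes $p\leq Y$, and then let $Y\to\infty$. The number of fields is at most
\[
\frac{\pi^2}{24}\,c^2X\prod_p\mu_p(S_p)+o(X)=\frac14\cdot\frac23\,\kappa_3\,\delta X+o(X).
\]
The main term is $\delta X/6$ for $c=1$ and $\delta X/3$ for $c=9$. Each $d$ which is not good uses at least one of these fields, so such $d$ have upper density at most $\delta/2$.
\end{proof}

\subsection{An auxiliary prime}

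We need two results of Serre. The first is that $E_2$ is a 3-adic modular form \cite[Section 2.1]{Se1}. That is, modulo any power of 3 it is congruent to a holomorphic modular form on $SL_2(\Z)$ with rational coefficients.

The second is \cite[6.4]{Se2}. Let $\Psi$ be a holomorphic modular form of positive integral weight on $\Gamma_0(6)$ with 3-integral rational coefficients, and let $k,N\geq1$. Then infinitely many primes $p\equiv1\pmod N$ satisfy $\Psi|T_p\equiv2\Psi\pmod{3^k}$. (One takes $p$ whose Frobenius is close to the identity in all the 3-adic Galois representations of that weight and level.)

\begin{proposition}\label{hecke}
Let $k,A\geq1$. There is a prime $p\equiv1\pmod{24A}$ such that
\[
\spt\left(\frac{p^{2j}(24n-1)+1}{24}\right)\equiv(2j+1)\,\spt(n)\pmod{3^k}
\]
for all $j\geq0$ and all $n\geq1$ with $\leg{1-24n}{p}=-1$.
\end{proposition}

\begin{proof}
Choose a form $E$ of level one with $E\equiv E_2\pmod{3^{k+1}}$. Then $E(2z)E(3z)-E(z)E(6z)$ vanishes at $\infty$ and changes sign under $w_2$ and $w_3$. So it vanishes at all four cusps of $\Gamma_0(6)$. The only zeros of $F$ are simple zeros at these cusps. Hence
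\[
\Psi:=\frac{E(2z)E(3z)-E(z)E(6z)}{24F}
\]
is a holomorphic modular form of positive weight, and $\Psi\equiv W(q)\pmod{3^k}$. Choose a prime $p\equiv1\pmod{24\cdot3^kA}$ with $\Psi|T_p\equiv2\Psi\pmod{3^k}$, and put
\[
\widetilde W(z):=W(pz)+\sum_{i=0}^{p-1}W\left(\frac{z+i}{p}\right).
\]
By \eqref{Wsplit}, the invariant function $\widetilde W+p^2(g|T_p)E_2^*/72$ is weakly holomorphic, where $T_p$ acts on $g$ in weight $-2$. Thus $\widetilde W\in\mathcal M$. If $W(q)=\sum b(i)q^i$, then
\[
\widetilde W(q)=\sum_i\big(p\,b(pi)+b(i/p)\big)q^i\equiv\Psi|T_p\equiv2W(q)\pmod{3^k},
\]
because $p\equiv1\pmod{3^k}$. Moreover, $\widetilde W(L)$ is the sum of $W$ over the sublattices of index $p$ in $L$. Proposition \ref{principle} therefore gives
\begin{equation}\label{neighbours}
\sum_{[L:L']=p}W(L')\equiv2W(L)\pmod{3^k}
\end{equation}
for every $d$ and every $L\in\LL$.

Suppose now that $\leg{dm^2}{p}=-1$, and put $a_j:=\sum_{c\mid m}\sum_{L\in\LL_{cp^j}}W(L)$. Since $p$ is inert in $K$, a lattice of conductor $c$ prime to $p$ has $p+1$ sublattices of index $p$, all of conductor $cp$. For $j\geq1$, a lattice of conductor $cp^j$ has one such sublattice of conductor $cp^{j-1}$ and $p$ of conductor $cp^{j+1}$. This correspondence on homothety classes is symmetric, with multiplicities, because all the orders have unit group $\{\pm1\}$. Summing \eqref{neighbours}, we obtain
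\[
2a_0\equiv a_1,\qquad2a_1\equiv a_2+(p+1)a_0,\qquad2a_j\equiv a_{j+1}+p\,a_{j-1}\quad(j\geq2)
\]
modulo $3^k$. The $a_j$ are 3-integral by Lemma \ref{Wmod3}, so $a_j\equiv2a_0$ for all $j\geq1$. Hence $a_0+\cdots+a_j\equiv(2j+1)a_0$. As $\leg{12}{p}=1$, the proposition follows from Lemma \ref{trace}.
\end{proof}

\subsection{Proof of Theorem \ref{progression}}

Clearly (3) implies (1), and (1) implies (2) by Theorem \ref{cubic}.

Assume (2), and let $\mathcal P$ be the set of primes $p\geq5$ dividing $A$. Whether $p$ is exceptional for $n$ is a $p$-adically locally constant condition on $n$. By the Chinese remainder theorem, there is thus an $n_0\in\mathcal A$ for which no prime in $\mathcal P$ is exceptional. Let $m$ be the largest integer composed of primes in $\mathcal P$ with $m^2\mid24n_0-1$, and put $a:=(1-24n_0)/m^2$. Then $a\equiv1\pmod{24}$, and $(a,24A)$ is squarefree.

Fix $k$ and $r$, and let $p_0$ be a prime supplied by Proposition \ref{hecke}. Let $\mathcal D$ be the set of good negative squarefree integers $d$ with
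\[
d\equiv a\pmod{24A},\qquad\leg{d}{p_0}=-1 .
\]
By Proposition \ref{count} with $N=24Ap_0$, the set $\mathcal D$ has positive lower density.

Take $d\in\mathcal D$ and put $n:=(1-dm^2)/24$, so that $n\in\mathcal A$. For $p\in\mathcal P$, we have $\leg dp=\leg ap$ and $\ord_p(24n-1)=\ord_p(24n_0-1)$. For every other prime, $\ord_p(24n-1)\leq1$. So no prime is exceptional for $n$, and Theorem \ref{cubic} gives $3\nmid\spt(n)$.

We can therefore choose $0\leq j<3^k$ with $(2j+1)\,\spt(n)\equiv r\pmod{3^k}$. The integer
\[
n':=\frac{1-dm^2p_0^{2j}}{24}
\]
lies in $\mathcal A$, since $p_0\equiv1\pmod{24A}$. By Proposition \ref{hecke}, it satisfies $\spt(n')\equiv r\pmod{3^k}$. The map $d\mapsto n'$ is injective, and $n'\leq m^2p_0^{2\cdot3^k}|d|$. Hence its image has positive lower density, which proves (3). \qed

\section{Proof of Theorem \ref{main}}\label{s6}

Since $\spt(1)=1$, the first assertion follows from Theorem \ref{progression} with $A=1$.

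For the second, let $\mathcal N$ be the set of $n$ for which no prime is exceptional. A prime $p\equiv2\pmod3$ is exceptional on a set of upper density at most $p^{-3}$. A prime $p\equiv1\pmod3$ is exceptional only if $v=2$ and $\leg dp=-1$, or if $v\geq5$. This happens on a set of density
\[
\frac{p-1}{2p^3}+\frac1{p^5}\leq\frac1{2p^2}.
\]
For any integer $b\geq 1$, at most $24X/b^2$ integers $n\leq X$ have $b^2\mid24n-1$. Thus the $n$ with $m>Y$ in \eqref{dm} have upper density $O(1/Y)$. Since an exceptional prime divides $m$, we may sum the preceding bounds over all $p$. The complement of $\mathcal N$ therefore has upper density at most
\[
\sum_{i\geq1}\left(\frac1{2(6i+1)^2}+\frac1{(6i-1)^3}\right)<\frac{\zeta(2)}{72}+\frac{\zeta(3)}{125}<0.04 .
\]

Let $\mathcal N_m$ be the set of $n\in\mathcal N$ with a given value of $m$. It corresponds to the squarefree $d$ in a union of residue classes modulo $24m$, and so has a density $\delta_m$. The same tail estimate gives $\sum_m\delta_m\geq0.96$. By Proposition \ref{count} and Theorem \ref{cubic}, the $n\in\mathcal N_m$ with $3\nmid\spt(n)$ have lower density at least $\delta_m/2$. Summing over $m$ gives the lower bound $0.48$. \qed

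\begin{thebibliography}{99}

\bibitem{Ah} S. Ahlgren, \emph{Distribution of the partition function modulo composite integers $M$}, Math. Ann. \textbf{318} (2000), 795--803.

\bibitem{AA} S. Ahlgren and N. Andersen, \emph{Algebraic and transcendental formulas for the smallest parts function}, Adv. Math. \textbf{289} (2016), 411--437.

\bibitem{AB} S. Ahlgren and M. Boylan, \emph{Coefficients of half-integral weight modular forms modulo $\ell^j$}, Math. Ann. \textbf{331} (2005), 219--239.

\bibitem{ABL} S. Ahlgren, K. Bringmann and J. Lovejoy, \emph{$\ell$-adic properties of smallest parts functions}, Adv. Math. \textbf{228} (2011), 629--645.

\bibitem{An} G. E. Andrews, \emph{The number of smallest parts in the partitions of $n$}, J. Reine Angew. Math. \textbf{624} (2008), 133--142.

\bibitem{AGL} G. E. Andrews, F. G. Garvan and J. Liang, \emph{Self-conjugate vector partitions and the parity of the spt-function}, Acta Arith. \textbf{158} (2013), 199--218.

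\bibitem{BST} M. Bhargava, A. Shankar and J. Tsimerman, \emph{On the Davenport--Heilbronn theorems and second order terms}, Invent. Math. \textbf{193} (2013), 439--499.

\bibitem{BLO} K. Bringmann, J. Lovejoy and R. Osburn, \emph{Rank and crank moments for overpartitions}, J. Number Theory \textbf{129} (2009), 1758--1772.

\bibitem{BO} J. H. Bruinier and K. Ono, \emph{Algebraic formulas for the coefficients of half-integral weight harmonic weak Maass forms}, Adv. Math. \textbf{246} (2013), 198--219.

\bibitem{Ch} D. Choi, \emph{Newman's conjecture for the partition function modulo integers relatively prime to 6}, arXiv:2612.33236.

\bibitem{Co} D. A. Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, 1989.

\bibitem{DH} H. Davenport and H. Heilbronn, \emph{On the density of discriminants of cubic fields. II}, Proc. Roy. Soc. London Ser. A \textbf{322} (1971), 405--420.

\bibitem{FO} A. Folsom and K. Ono, \emph{The spt-function of Andrews}, Proc. Natl. Acad. Sci. USA \textbf{105} (2008), 20152--20156.

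\bibitem{Ga} F. G. Garvan, \emph{Congruences for Andrews' spt-function modulo 32760 and extension of Atkin's Hecke-type partition congruences}, arXiv:1011.1957.

\bibitem{GKZ} B. Gross, W. Kohnen and D. Zagier, \emph{Heegner points and derivatives of $L$-series. II}, Math. Ann. \textbf{278} (1987), 497--562.

\bibitem{Ha} H. Hasse, \emph{Arithmetische Theorie der kubischen Zahlk\"orper auf klassenk\"orpertheoretischer Grundlage}, Math. Z. \textbf{31} (1930), 565--582.

\bibitem{Ja} K. James, \emph{$L$-series with nonzero central critical value}, J. Amer. Math. Soc. \textbf{11} (1998), 635--641.

\bibitem{Ka} N. M. Katz, \emph{$p$-adic interpolation of real analytic Eisenstein series}, Ann. of Math. \textbf{104} (1976), 459--571.

\bibitem{KL} D. Kriz and C. Li, \emph{Goldfeld's conjecture and congruences between Heegner points}, Forum Math. Sigma \textbf{7} (2019), e15.

\bibitem{La} S. Lang, \emph{Elliptic functions}, 2nd ed., Springer, 1987.

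\bibitem{LM} M. Locus Dawsey and R. Masri, \emph{Effective bounds for the Andrews spt-function}, Forum Math. \textbf{31} (2019), 743--767.

\bibitem{Ne} M. Newman, \emph{Periodicity modulo $m$ and divisibility properties of the partition function}, Trans. Amer. Math. Soc. \textbf{97} (1960), 225--236.

\bibitem{On1} K. Ono, \emph{Distribution of the partition function modulo $m$}, Ann. of Math. \textbf{151} (2000), 293--307.

\bibitem{On2} K. Ono, \emph{Congruences for the Andrews spt function}, Proc. Natl. Acad. Sci. USA \textbf{108} (2011), 473--476.

\bibitem{PS} T. R. Parkin and D. Shanks, \emph{On the distribution of parity in the partition function}, Math. Comp. \textbf{21} (1967), 466--480.

\bibitem{Ro} L. Rolen, \emph{Ramanujan-type congruences for the smallest parts function}, arXiv:2611.04178.

\bibitem{Se1} J.-P. Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, in: Modular functions of one variable III, Lecture Notes in Math. \textbf{350}, Springer, 1973, 191--268.

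\bibitem{Se2} J.-P. Serre, \emph{Divisibilit\'e de certaines fonctions arithm\'etiques}, Enseign. Math. \textbf{22} (1976), 227--260.

\bibitem{Wa} L. Wang, \emph{New lower bounds for even and odd values of the partition function}, arXiv:2611.10899.

\end{thebibliography}

\end{document}
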